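# Quickest Change Detection with a Nuisance Change: A Correction and a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** In quickest change detection with a nuisance change, an alarm should follow a critical change promptly and should not be triggered by the nuisance change. The main theorem of Lau and Tay makes three assertions about their window-limited simplified generalized likelihood ratio (W-SGLR) stopping time: a false alarm bound, a delay bound, and asymptotic optimality. The first is true. The other two are shown to fail, even in the Gaussian model used to illustrate the theorem, so the theorem cannot be proved as stated. All three assertions are then proved for a repaired stopping time, which restores one maximization in the statistic and raises the threshold by a lower-order term. The proof is short and self-contained, and it dispenses with the original moment assumption. For the W-SGLR stopping time itself, a necessary and sufficient condition for the stated delay bound is obtained when the divergences involved are finite.

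## I. Introduction

Quickest change detection (QCD) concerns a stream of observations whose distribution changes at an unknown time. An observer wants to report the change soon after it happens while rarely raising a false alarm. For known pre- and post-change distributions, Page's CuSum test [2] is asymptotically optimal under Lorden's criterion [3], and in fact exactly optimal [4]. Lai [5] extended the asymptotic theory to dependent data and window-limited tests.

Some changes should be ignored. The vibration of a bearing, for example, responds both to a fault and to a change of load, and only the fault calls for an alarm. Lau and Tay [1] modeled this with a critical change and a nuisance change that may occur in either order. Their main result [1, Theorem 3] states that the W-SGLR stopping time with threshold $b$ has average run length (ARL) at least $e^b/2$ and worst-case average detection delay (WADD) at most $(I^{-1}+o(1))b$, where $I$ is the least of four Kullback–Leibler (KL) divergences. It also states that this trade-off is asymptotically optimal.

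This delay bound is false in general. The W-SGLR statistic fits a whole window with a single post-change distribution. If the nuisance change arrives partway through the detection delay, no single distribution fits the window, and the delay can double. Once the statistic allows for this possibility, the theorem is true and has a short proof.

### A. Related Work

The relevant literature falls into three groups. The first treats changes that should be ignored. The model and both test statistics used here come from [1], where the full generalized likelihood ratio (GLR) is written down and then set aside, partly because its ARL appeared hard to analyze. Chen et al. [6] study a single change that is either bad or confusing. We know of no earlier correction or alternative proof of [1, Theorem 3].

The second group treats several post-change phases. Zou, Fellouris and Veeravalli [7] maximize the likelihood over unknown phase durations and pay an asymptotically negligible penalty for doing so. Their pre-change distribution is fixed. Our repair applies their idea when the pre-change distribution may also switch.

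The third group supplies our tools, all of which are standard. The ARL bound uses the Shiryaev–Roberts martingale, as in [8] and in the e-detectors of [9], [10]. A maximized null likelihood is compared with the true one, as in [1] and [11]. The delay bound combines Chernoff's method [12], the convergence of Rényi to KL divergence [13], and the block argument of [5]. The lower bound is Lorden's [3], and we include Lai's proof [5] of it.

### B. Our Contributions

1. We prove all three assertions of [1, Theorem 3] for a window-limited GLR (W-GLR) stopping time, with the same constants and window sizes and without the moment assumption (Theorem 1). One inequality, Lemma 1, replaces the growth-rate analysis in [1, Section III-A, Appendices A and C].
2. We show that the divergence condition used for optimality in [1] is unnecessary when the two distributions preceding the critical change have the same null sets (Theorem 1).
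3. For the original W-SGLR stopping time, we prove the ARL bound and the delay bound with an extra factor of two. When the divergences are finite, we determine exactly when that factor can be removed (Theorem 2).
4. We show that the stated delay bound and optimality fail for every member of the Gaussian family in [1, Lemma 3] (Corollary 1).

Section II gives the model. Section III defines the stopping times and establishes the corrected theorem. Section IV analyzes the W-SGLR stopping time, and Section V concludes. No result of [1] is used in any proof. Numbered references to [1] follow its arXiv version.

*Notations:* All densities are taken with respect to one $\sigma$-finite measure. We write $D(p\|q)\in[0,\infty]$ for the KL divergence, $q\ll p$ for absolute continuity, $\mathcal N(\mu,\sigma^2)$ for a Gaussian distribution, and $\mathcal F_t=\sigma(X_1,\dots,X_t)$. Empty products equal one, $0/0=0$, $1/\infty=0$, and $x/0=\infty$ for $x>0$.

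## II. Problem Formulation

Let $f,f_n,g,g_n$ be known densities. The nuisance and critical change points $\nu_n,\nu_c\in\{1,2,\dots,\infty\}$ are unknown. Under $\mathbb P_{\nu_n,\nu_c}$ the observations $X_1,X_2,\dots$ are independent, and $X_t$ has the following density.

| | $t<\nu_n$ | $t\ge\nu_n$ |
|---|---|---|
| $t<\nu_c$ | $f$ | $f_n$ |
| $t\ge\nu_c$ | $g$ | $g_n$ |

For a stopping time $\tau$, define

$$
\begin{aligned}
\mathrm{ARL}(\tau)&=\inf_{\nu_n}\mathbb E_{\nu_n,\infty}[\tau],\\
\mathrm{WADD}_{\nu_n}(\tau)&=\sup_{1\le\nu_c<\infty}\operatorname{ess\,sup}\,\mathbb E_{\nu_n,\nu_c}\big[(\tau-\nu_c+1)^+\mid\mathcal F_{\nu_c-1}\big],\\
\mathrm{WADD}(\tau)&=\sup_{\nu_n}\mathrm{WADD}_{\nu_n}(\tau).
\end{aligned}
$$

The optimal delay at false alarm level $\gamma$ is

$$
W^*(\gamma)=\inf\{\mathrm{WADD}(\tau):\mathrm{ARL}(\tau)\ge\gamma\}.
$$

A family $\tau(b)$ with $\mathrm{ARL}(\tau(b))\ge e^b/2$ is *asymptotically optimal* if $\mathrm{WADD}(\tau(b))/W^*(e^b/2)\to1$ as $b\to\infty$. Throughout, we assume that

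$$
I=\min\{D(g\|f),\,D(g\|f_n),\,D(g_n\|f),\,D(g_n\|f_n)\}>0 .
$$

## III. Test Statistic for QCD with Nuisance Change

For a window $[k,t]$, the largest likelihood without a critical change is

$$
M(k,t)=\max_{k\le j\le t+1}\ \prod_{i=k}^{j-1}f(X_i)\prod_{i=j}^{t}f_n(X_i).
$$

For a duration $d\in\{0,1,\dots,\infty\}$, the likelihood of $d$ samples from $g$ followed by samples from $g_n$, and its ratio to $M$, are

$$
L_d(k,t)=\prod_{\substack{k\le i\le t\\ i<k+d}}g(X_i)\prod_{\substack{k\le i\le t\\ i\ge k+d}}g_n(X_i),
\qquad
\Lambda_d(k,t)=\frac{L_d(k,t)}{M(k,t)} .
$$

As in [1], the window sizes $m_b$ are positive integers satisfying

$$
\liminf_{b\to\infty}\frac{m_b}{b}>I^{-1},\qquad \frac{\log m_b}{b}\to0. \tag{1}
$$

Given a finite nonempty set $\mathcal A$ of durations, let

$$
\tau_{\mathcal A}(b)=\inf\Big\{t\ge1:\ \max_{\max\{1,t-m_b\}\le k\le t}\ \max_{d\in\mathcal A}\Lambda_d(k,t)\ge\tfrac12|\mathcal A|\,e^b\Big\}. \tag{2}
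$$

We use two choices of $\mathcal A$.

- The set $\mathcal A=\{0,\infty\}$ gives the stopping time $\tau_{\text{W-SGLR}}(b)$ of [1]. Its statistic is $\Lambda_{\mathrm{SGLR}}=\max\{\Lambda_0,\Lambda_\infty\}$.
- The set $\mathcal A=\{0,1,\dots,m_b,\infty\}$ gives the repaired stopping time $\tau_{\text{W-GLR}}(b)$. Its statistic is the full GLR, and its logarithmic threshold is $b+\log(1+m_b/2)=(1+o(1))b$.

Both require $O(m_b)$ operations per sample. Indeed, $U=\max_dL_d$ satisfies $U(k,t)=\max\{U(k,t-1)g_n(X_t),L_\infty(k,t)\}$, and $M$ satisfies the same recursion with $f,f_n$ in place of $g,g_n$.

The following assumptions are made in [1].

**Assumption 1.** Under each of $g$ and $g_n$, the variable $\log(f_n(X)/f(X))$ has a finite fourth moment and a nonzero mean.

**Assumption 2.** $D(g\|f_n)>\min\{D(g\|f),D(g_n\|f),D(g_n\|f_n)\}$.

Under Assumption 1, [1, Theorem 3] asserts the following for $\tau(b)=\tau_{\text{W-SGLR}}(b)$.

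- **(a)** $\mathrm{ARL}(\tau(b))\ge e^b/2$ for every $b>0$.
- **(b)** $\mathrm{WADD}(\tau(b))\le(I^{-1}+o(1))b$ as $b\to\infty$.
- **(c)** If Assumption 2 holds, then $\tau(b)$ is asymptotically optimal.

None of our results requires Assumption 1.

### A. Log Likelihood Ratio Growth Rates

When $d$ is the true duration, $\log\Lambda_d$ grows at rate at least $I$, uniformly in both change points. To see this, there is no need to locate the maximizer in $M$. It has only $N+1$ possible positions in a window of length $N$, and a union bound suffices.

**Lemma 1.** *For each $0<c<I$ there is an $s\in(0,1)$ such that, for all $\nu_n$, $k\ge\nu_c$, $N\ge1$ and $z\in\mathbb R$, with $d=(\nu_n-k)^+$,*

$$
\mathbb P_{\nu_n,\nu_c}\big(\log\Lambda_d(k,k+N-1)<z\big)\le(N+1)\,e^{-s(cN-z)} .
$$

*Proof:* See Appendix A.

### B. Conditions for Asymptotic Optimality

The factor $|\mathcal A|$ in (2) pays for the maximization over durations.

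**Lemma 2.** *For every finite nonempty $\mathcal A$ and every $b>0$, $\mathrm{ARL}(\tau_{\mathcal A}(b))\ge e^b/2$. In particular, (a) holds for both stopping times.*

*Proof:* See Appendix B.

Lemma 1, applied to consecutive blocks of samples, bounds the delay.

**Proposition 1.** *Suppose that (1) holds. As $b\to\infty$:*

1. $\mathrm{WADD}(\tau_{\text{W-GLR}}(b))\le(I^{-1}+o(1))b$.
2. $\mathrm{WADD}_\infty(\tau_{\text{W-SGLR}}(b))\le(I^{-1}+o(1))b$ *and* $\mathrm{WADD}(\tau_{\text{W-SGLR}}(b))\le(2I^{-1}+o(1))b$.

*Proof:* See Appendix C.

For the converse, let $p,q$ be densities. Let $\mathbb Q$ be the law of independent samples from $q$, and let $\mathbb Q_\nu$ be the law under which the density changes from $q$ to $p$ at time $\nu$. Put

$$
W_{q,p}(\tau)=\sup_{\nu\ge1}\operatorname{ess\,sup}\,\mathbb E_{\mathbb Q_\nu}\big[(\tau-\nu+1)^+\mid\mathcal F_{\nu-1}\big].
$$

**Lemma 3** (Lorden [3]). *If $0<D(p\|q)<\infty$, then as $\gamma\to\infty$,*

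$$
\inf\{W_{q,p}(\tau):\mathbb E_{\mathbb Q}[\tau]\ge\gamma\}\ge\big(D(p\|q)^{-1}-o(1)\big)\log\gamma .
$$

*Proof:* See Appendix D.

These results give the corrected main theorem.

**Theorem 1.** *Suppose that (1) holds. Then*

$$
\mathrm{ARL}(\tau_{\text{W-GLR}}(b))\ge\tfrac12e^b\quad\text{for all } b>0,
\qquad
\mathrm{WADD}(\tau_{\text{W-GLR}}(b))\le(I^{-1}+o(1))b .
$$

*If Assumption 2 holds, or if $I<\infty$ and $f_n\ll f$, then $W^*(\gamma)=(I^{-1}+o(1))\log\gamma$ and $\tau_{\text{W-GLR}}(b)$ is asymptotically optimal.*

*Proof:* See Appendix E.

## IV. Detection Delay of the W-SGLR Stopping Time

This section shows why the repair is necessary. It is not needed for Theorem 1. We assume here that the four divergences defining $I$ are finite, as are $D(g\|g_n)$ and $D(g_n\|g)$.

For $x,y\ge0$, let $C_{q,q'}(x,y)=xD(g\|q)+yD(g_n\|q')$ and

$$
\Phi(x,y)=\min\{C_{f_n,f_n},\,C_{f,f_n},\,C_{f,f}\}(x,y)-\min\{xD(g\|g_n),\,yD(g_n\|g)\}. \tag{3}
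$$

The last term is the cost of fitting a single distribution to $x$ samples from $g$ and $y$ samples from $g_n$.

**Lemma 4.** *Consider $N$ independent samples, the first $a$ from $g$ and the rest from $g_n$. For a window $[k,t]\subseteq[1,N]$, let $x$ and $y$ count its samples of the two kinds. Then*

$$
\frac1N\max_{1\le k\le t\le N}\big|\log\Lambda_{\mathrm{SGLR}}(k,t)-\Phi(x,y)\big|\to0
$$

*in probability as $N\to\infty$, uniformly in $a\in\{0,\dots,N\}$.*

*Proof:* See Appendix F.

The stopping time uses the best window, while the WADD uses the worst nuisance change point. The relevant growth rate is therefore

$$
J=\min_{0\le\alpha\le1}F(\alpha),\qquad F(\alpha)=\max_{0\le x\le\alpha,\ 0\le y\le1-\alpha}\Phi(x,y).
$$

**Theorem 2.** *We have $I/2\le J\le I$. For any window sizes,*

$$
\liminf_{b\to\infty}\frac{\mathrm{WADD}(\tau_{\text{W-SGLR}}(b))}{b}\ge J^{-1},
$$

*and the ratio converges to $J^{-1}$ if $\liminf m_b/b>J^{-1}$. Consequently, under (1), $\tau_{\text{W-SGLR}}(b)$ satisfies (b) if and only if $J=I$. Under (1) and Assumption 2, it is asymptotically optimal if and only if $J=I$.*

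*Proof:* See Appendix G.

For example, $J=I$ whenever $\min\{D(g_n\|f),D(g_n\|f_n)\}-D(g_n\|g)\ge I$, because then $\Phi(x,y)\ge I(x+y)$. In the principal example of [1], however, $J<I$.

**Corollary 1.** *Let*

$$
f=\mathcal N(\mu_0,\sigma_0^2),\quad f_n=\mathcal N(\mu_1,\sigma_0^2),\quad g=\mathcal N(\mu_0,\sigma_1^2),\quad g_n=\mathcal N(\mu_1,\sigma_1^2),
$$

*with $\mu_0\ne\mu_1$ and distinct $\sigma_0,\sigma_1>0$. Put $u=(\mu_1-\mu_0)^2/(2\sigma_1^2)$. Assumptions 1 and 2 hold, and*

$$
J=I-\tfrac12\min\{u,I\}<I .
$$

*Hence (b) and (c) fail for $\tau_{\text{W-SGLR}}(b)$ under every choice of windows satisfying (1). Optimality also fails when it is measured at the actual ARL in place of $e^b/2$.*

*Proof:* Put $r=\sigma_1^2/\sigma_0^2$ and $v=(\mu_1-\mu_0)^2/(2\sigma_0^2)>0$. The Gaussian divergence formula gives

$$
\begin{aligned}
D(g\|f)=D(g_n\|f_n)&=\tfrac12(r-1-\log r)=I,\\
D(g\|f_n)=D(g_n\|f)&=I+v,\\
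D(g\|g_n)=D(g_n\|g)&=u .
\end{aligned}
$$

Thus Assumption 2 holds. The function $\log(f_n/f)$ is affine, with mean $-v$ under $g$ and mean $v$ under $g_n$, so Assumption 1 holds. By (3),

$$
\Phi(x,y)=I(x+y)-u\min\{x,y\}=I\max\{x,y\}+(I-u)\min\{x,y\}.
$$

For $\alpha\le1/2$ this gives $F(\alpha)=I(1-\alpha)+(I-u)^+\alpha$, attained at $(\alpha,1-\alpha)$ or $(0,1-\alpha)$. This expression is decreasing in $\alpha$, and $F(\alpha)=F(1-\alpha)$. So $J=F(1/2)$ has the stated value, and Theorem 2 shows that (b) and (c) fail.

Finally, let $\gamma_b=\mathrm{ARL}(\tau_{\text{W-SGLR}}(b))\ge e^b/2$. We have $W_{f,g}=\mathrm{WADD}_\infty$ and $D(g\|f)=I$. Lemma 3 and part 2 of Proposition 1 therefore show that $\gamma_b$ is finite for large $b$ and that $\log\gamma_b=(1+o(1))b$. By Theorem 1, $W^*(\gamma_b)=(I^{-1}+o(1))b$. Hence

$$
\liminf_{b\to\infty}\frac{\mathrm{WADD}(\tau_{\text{W-SGLR}}(b))}{W^*(\gamma_b)}\ge\frac IJ>1. \qquad\blacksquare
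$$

The first simulation in [1] has $(\mu_0,\mu_1,\sigma_0^2,\sigma_1^2)=(0,2,1,10)$, for which $I\approx3.349$ and $J=I-0.1$. Changing $\mu_1$ to $10$ gives $J=I/2$, so the factor two in Proposition 1 is sharp.

## V. Discussions and Conclusions

The main theorem of [1] is false as stated. Its three conclusions hold, under weaker assumptions, once the numerator of the statistic is maximized over the nuisance change point and the threshold is raised by $\log(1+m_b/2)$. For the original stopping time with finite divergences, the delay bound holds exactly when $J=I$.

The error in [1] lies in its Lemma 2(i), which asserts that $\log\Lambda_\infty$ grows at rate at least $I$ for every $\nu_n$. In the Gaussian model with $\nu_n=\nu_c=1$, that rate is $I-u$, in agreement with [1, Theorem 1]. Substituting $\Lambda_0$ does not rescue the argument. A window that straddles $\nu_n$ needs $\Lambda_\infty$ on its first part and $\Lambda_0$ on its second. The product of these is a lower bound for $\Lambda_{\nu_n-k}$, which the W-SGLR statistic omits.

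Our results do not conflict with the favorable simulations in [1]. The loss requires the nuisance change to occur within a detection delay of the critical change, which is rare when the two are placed independently in a long record. Comparing the two stopping times at moderate thresholds with closely spaced changes would be a useful next step.

## Appendix A: Proof of Lemma 1

Let $p\in\{g,g_n\}$, $q\in\{f,f_n\}$ and $Z=q(X)/p(X)$ with $X\sim p$. As $s$ decreases from $1$ to $0$, the variable $(1-Z^s)/s$ increases from the integrable variable $1-Z$ to $-\log Z$. By monotone convergence, $(1-\mathbb E[Z^s])/s\to D(p\|q)>c$. Hence a single $s\in(0,1)$ gives, for all four pairs $(p,q)$,

$$
\mathbb E_p\big[(q(X)/p(X))^s\big]\le1-sc\le e^{-sc}.
$$

Put $t=k+N-1$. By the choice of $d$, $L_d(k,t)$ is the true joint density of $X_k,\dots,X_t$. So $1/\Lambda_d(k,t)$ is the maximum of $N+1$ products, each consisting of $N$ independent factors of the form $Z$. Bounding the maximum of their $s$-th powers by the sum gives

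$$
\mathbb E_{\nu_n,\nu_c}\big[\Lambda_d(k,t)^{-s}\big]\le(N+1)e^{-scN}.
$$

Markov's inequality at level $e^{-sz}$ proves the lemma. $\blacksquare$

## Appendix B: Proof of Lemma 2

Fix $\nu_n$ and work under $\mathbb P_{\nu_n,\infty}$. Let $h_i$ be the density of $X_i$, write $\tau=\tau_{\mathcal A}(b)$, and set

$$
R_t=\sum_{k=1}^t\sum_{d\in\mathcal A}\frac{L_d(k,t)}{\prod_{i=k}^th_i(X_i)},\qquad R_0=0 .
$$

Each denominator is one of the products in $M(k,t)$. Thus $R_t\ge\Lambda_d(k,t)$ almost surely for all $k\le t$ and $d\in\mathcal A$.

Passing from $t-1$ to $t$ adds $|\mathcal A|$ terms equal to one and then multiplies every term by $g(X_t)/h_t(X_t)$ or $g_n(X_t)/h_t(X_t)$. These factors are independent of $\mathcal F_{t-1}$ and have mean at most one. Hence $R_t-|\mathcal A|t$ is a supermartingale.

We may assume that $\mathbb E[\tau]<\infty$. Optional stopping at $\min\{\tau,t\}$ and Fatou's lemma give

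$$
\tfrac12|\mathcal A|e^b\le\mathbb E[R_\tau]\le|\mathcal A|\,\mathbb E[\tau]. \qquad\blacksquare
$$

## Appendix C: Proof of Proposition 1

Fix $N\le m_b$ and divide the times from $\nu_c$ onward into consecutive blocks of length $N$. Call a block *silent* if no window inside it reaches the threshold in (2). These events are independent of each other and of $\mathcal F_{\nu_c-1}$, and $\tau_{\mathcal A}(b)$ occurs no later than the end of the first block that is not silent.

Suppose that all blocks, with at most $r$ exceptions, are silent with probability at most $\delta<1$. Then the first $l$ blocks are all silent with probability at most $\delta^{(l-r)^+}$. Summing over $l\ge0$ gives

$$
\mathbb E_{\nu_n,\nu_c}\big[(\tau_{\mathcal A}(b)-\nu_c+1)^+\mid\mathcal F_{\nu_c-1}\big]\le N\Big(r+\frac1{1-\delta}\Big). \tag{4}
$$

Choose $\kappa$ and $c$ with $I^{-1}<\kappa<\liminf m_b/b$ and $1/\kappa<c<I$. Let $N=\lceil\kappa b\rceil$, so that $N\le m_b$ for large $b$. For both stopping times, the logarithmic threshold $z=b+\log(|\mathcal A|/2)$ equals $(1+o(1))b$. Since $c\kappa>1$, the bound in Lemma 1 satisfies

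$$
\delta_b=(N+1)e^{-s(cN-z)}\to0 .
$$

Consider the block starting at $k$, and let $d=(\nu_n-k)^+$. If $d\ge N$, then $\Lambda_d=\Lambda_\infty$ on this block. So whenever $d\in\mathcal A$ or $d\ge N$, Lemma 1 shows that the block is silent with probability at most $\delta_b$.

For W-GLR this covers every block, and (4) holds with $r=0$. For W-SGLR it covers every block except one with $0<d<N$. There is at most one such block, and there is none if $\nu_n=\infty$. So (4) holds with $r=1$ in general, and with $r=0$ when $\nu_n=\infty$.

The bounds are uniform in the change points. Divide by $b$, let $b\to\infty$, and then let $\kappa\downarrow I^{-1}$. $\blacksquare$

## Appendix D: Proof of Lemma 3

We follow [5]. Fix $\kappa>0$ and $c$ with $D(p\|q)<c<1/\kappa$, and let $N=\lfloor\kappa\log\gamma\rfloor$, with $\gamma$ large enough that $N\ge1$. Suppose that $\mathbb E_{\mathbb Q}[\tau]\ge\gamma$.

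There is an $l\ge0$ for which the events $A=\{\tau>lN\}$ and $B=\{lN<\tau\le(l+1)N\}$ satisfy $\mathbb Q(A)>0$ and $\mathbb Q(B)\le(N/\gamma)\mathbb Q(A)$. Otherwise, summing over $l$ would give

$$
1>\frac N\gamma\sum_{l\ge0}\mathbb Q(\tau>lN)\ge\frac{\mathbb E_{\mathbb Q}[\tau]}\gamma\ge1 .
$$

Put $\nu=lN+1$ and $Y=\sum_{i=\nu}^{\nu+N-1}\log(p(X_i)/q(X_i))$. Then $A\in\mathcal F_{\nu-1}$ has the same probability under $\mathbb Q$ and $\mathbb Q_\nu$, and it is independent of $Y$. Also $B\in\mathcal F_{\nu+N-1}$. Changing measure on $\{Y\le cN\}$ gives

$$
\mathbb Q_\nu(B\mid A)\le e^{cN}\frac N\gamma+\mathbb Q_\nu(Y>cN)=:\epsilon_\gamma .
$$

This bound does not depend on $\tau$ or $\nu$. It tends to zero because $c\kappa<1$ and by the weak law of large numbers. Therefore

$$
W_{q,p}(\tau)\ge\mathbb E_{\mathbb Q_\nu}[\tau-\nu+1\mid A]\ge N(1-\epsilon_\gamma).
$$

Since $\kappa$ can be arbitrarily close to $D(p\|q)^{-1}$, the lemma follows. $\blacksquare$

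## Appendix E: Proof of Theorem 1

The two bounds are Lemma 2 and part 1 of Proposition 1. Taking $b=\log(2\gamma)$, they give $W^*(\gamma)\le(I^{-1}+o(1))\log\gamma$.

For the reverse inequality, let $\mathrm{ARL}(\tau)\ge\gamma$. Taking $\nu_n=\infty$ and $\nu_n=1$ shows that $\mathbb E_{\mathbb Q}[\tau]\ge\gamma$ for $q=f$ and for $q=f_n$. For the pairs $(q,p)=(f,g)$, $(f,g_n)$ and $(f_n,g_n)$, the law $\mathbb Q_\nu$ equals $\mathbb P_{\infty,\nu}$, $\mathbb P_{\nu,\nu}$ and $\mathbb P_{1,\nu}$, respectively. Hence $\mathrm{WADD}(\tau)\ge W_{q,p}(\tau)$ for each of these pairs. Under Assumption 2, one of them has $D(p\|q)=I<\infty$, and Lemma 3 gives $W^*(\gamma)\ge(I^{-1}-o(1))\log\gamma$.

If $f_n\ll f$, the fourth pair $(q,p)=(f_n,g)$ is also available. Under both $\mathbb Q_\nu$ and $\mathbb P_{\infty,\nu}$, the conditional delay is the same function of $X_1,\dots,X_{\nu-1}$, obtained by integrating the later samples against $g$. Its essential supremum when these $\nu-1$ samples come from $f_n$ is at most its essential supremum when they come from $f$. Thus $W_{f_n,g}(\tau)\le\mathrm{WADD}_\infty(\tau)$, and Lemma 3 applies to whichever pair attains $I$. $\blacksquare$

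## Appendix F: Proof of Lemma 4

Let $h_i\in\{g,g_n\}$ be the density of $X_i$. For $q\in\{f,f_n,g,g_n\}$, put $\ell_i^q=\log(h_i(X_i)/q(X_i))$, which is integrable with mean $D(h_i\|q)$. Let

$$
\Delta_N=\max_q\max_{0\le l\le N}\Big|\sum_{i=1}^l\big(\ell_i^q-\mathbb E[\ell_i^q]\big)\Big| .
$$

Each sum is a centered random walk of at most $N$ steps followed by a second such walk, and the step distributions do not depend on $a$. For a centered random walk $S$ with integrable steps, the strong law gives $\max_{l\le N}|S_l|/N\to0$. Hence $\Delta_N/N\to0$ in probability, uniformly in $a$.

Dividing the numerator and denominator of $\Lambda_{\mathrm{SGLR}}$ by $\prod_{i=k}^th_i(X_i)$ gives

$$
\log\Lambda_{\mathrm{SGLR}}(k,t)=\min_{k\le j\le t+1}\Big[\sum_{i=k}^{j-1}\ell_i^f+\sum_{i=j}^t\ell_i^{f_n}\Big]-\min_{q\in\{g,g_n\}}\sum_{i=k}^t\ell_i^q .
$$

Replacing every $\ell_i^q$ by its mean changes the right-hand side by at most $6\Delta_N$. The bracket then becomes affine in $j$ on each side of $k+x$, so its minimum is attained at $j\in\{k,k+x,t+1\}$. The resulting expression is (3). $\blacksquare$

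## Appendix G: Proof of Theorem 2

The function $\Phi$ is Lipschitz and positively homogeneous, so $F$ is continuous and the minimum defining $J$ is attained. On the axes,

$$
\Phi(x,0)=x\min\{D(g\|f),D(g\|f_n)\},\qquad
\Phi(0,y)=y\min\{D(g_n\|f),D(g_n\|f_n)\}.
$$

Hence $F(\alpha)\ge I\max\{\alpha,1-\alpha\}$ and $\min\{F(0),F(1)\}=I$. This proves $I/2\le J\le I$.

For the lower bound, fix $0<\kappa<J^{-1}$ and an $\alpha$ with $F(\alpha)=J$. Let $N=\lfloor\kappa b\rfloor$, $\nu_c=1$ and $\nu_n=\lfloor\alpha N\rfloor+1$. Every window in $[1,N]$ has $x\le\alpha N$ and $y\le(1-\alpha)N+1$, so

$$
\Phi(x,y)\le NJ+O(1)\le\kappa Jb+O(1).
$$

Since $\kappa J<1$, Lemma 4 shows that no window in $[1,N]$ reaches the threshold, with probability tending to one. Therefore

$$
\mathrm{WADD}(\tau_{\text{W-SGLR}}(b))\ge\mathbb E_{\nu_n,1}[\tau_{\text{W-SGLR}}(b)]\ge(\kappa-o(1))b .
$$

Now let $\kappa\uparrow J^{-1}$.

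For the upper bound, fix $J^{-1}<\kappa<\liminf m_b/b$ and let $N=\lceil\kappa b\rceil$. Consider any block from Appendix C, and let $a$ be the number of its samples from $g$. Since $F(a/N)\ge J$, rounding down a maximizer gives integers $x\le a$ and $y\le N-a$ with

$$
\Phi(x,y)\ge NJ-O(1)\ge\kappa Jb-O(1).
$$

For large $b$, the last $x$ samples from $g$ and the first $y$ samples from $g_n$ form a nonempty window inside the block. Since $\kappa J>1$, Lemma 4 shows that the block is silent with probability $o(1)$, uniformly in $a$. By (4) with $r=0$, the WADD is at most $(\kappa+o(1))b$. Now let $\kappa\downarrow J^{-1}$.

Finally, suppose that (1) holds. If $J=I$, then (1) is the window condition for the upper bound, so (b) holds. If $J<I$, the lower bound contradicts (b). Under Assumption 2, Theorem 1 gives $W^*(e^b/2)=(I^{-1}+o(1))b$, and by Lemma 2 asymptotic optimality is then equivalent to (b). $\blacksquare$
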